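\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.3}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\C{{\cal C}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf A SHORT PROOF OF THE PERCOLATION CRITERION FOR\\
TRANSIENCE UNDER ALL I.I.D.\ RESISTANCES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf SUMMARY:}\\
Pemantle and Peres showed that a graph stays transient under every
assignment of i.i.d.\ positive resistances exactly when bond percolation
with some parameter $p<1$ can leave a transient cluster. We reprove their
theorem, obtaining the hard direction from one inequality for Dirichlet
energies. The argument needs no induction and no coupling or analysis of
random walk paths.

\vfill
\end{titlepage}

Positive resistances $R(e)$ on the edges of a graph determine a random
walk, which steps from $x$ to a neighbor $y$ with probability
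\begin{equation} \label{walk}
p(x,y)=\frac{1}{\pi(x)R(xy)}\,, \qquad \mbox{where }\;
\pi(x)=\sum_{z\sim x}\frac{1}{R(xz)}\,.
\end{equation}
When the resistances are i.i.d., this is a random walk in random
environment, and one may ask whether a heavy enough tail can force it to be
recurrent. On trees of positive dimension it cannot, by work of Adams and
Lyons (1991). Pemantle and Peres (1996) answered the question for all
graphs with the theorem below.

The substantial implication is $(a)\Rightarrow(b)$, which calls for
constructing a resistance law that makes the walk recurrent. Their proof,
the only earlier one we know of, places atoms at values $\gamma_k$ so large
that the corresponding edges behave almost as if deleted. It defines these
values recursively, along with truncated laws, time horizons and degree
bounds, and then couples the walks in the truncated environments to the
walk in the limiting one. This note keeps their idea of large atoms, but
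chooses each atom without reference to the others and verifies recurrence
by Dirichlet's principle.

That principle is a standard tool for random networks. For instance, it
shows that a random network is recurrent if its mean conductances give a
recurrent network (see Benjamini, Gurel-Gurevich and Lyons (2007)).
Averaging does not help here, since i.i.d.\ conductances have constant mean
and the graph may be transient, so our test functions will depend on the
environment. The short arguments for $(i)$ and $(b)\Rightarrow(a)$ are
essentially those of Pemantle and Peres.

\bigskip
\noindent{\bf Theorem} (Pemantle and Peres){\bf :}
{\it Give the edges of a connected, locally finite graph $G$ independent
resistances $R(e)$, each with law $\mu$ on $(0,\infty)$.
\begin{quote}
$(i)$ If $\mu$ has finite mean and $G$ is transient for simple random walk,
then the walk~(\ref{walk}) is transient in almost every environment.

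$(ii)$ These two properties of $G$ are equivalent:
$(a)$ whatever the law $\mu$, the walk~(\ref{walk}) is transient in almost
every environment;
$(b)$ for some $p<1$, Bernoulli$(p)$ bond percolation on $G$ has, with
positive probability, a cluster that is transient for simple random walk.
\end{quote}}

\noindent{\sc Proof:} A {\em flow} is an antisymmetric function on oriented
edges whose net outflow is nonzero at exactly one vertex. Fix a vertex $v$.
A {\em test function} is a finitely supported, rational-valued function $f$
on the vertices with $f(v)=1$; there are countably many of these. For
$e=xy$ write $|\nabla f(e)|=|f(x)-f(y)|$. We use two classical criteria,
valid for any deterministic, connected, locally finite network; see Woess
(2000, Theorem~2.12) or Lyons and Peres (2016, Chapter~2). Finite networks,
including a single vertex, count as recurrent.
\begin{quote}
{\em Flow criterion.} The walk is transient if and only if some flow $F$
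has finite energy $\sum_e R(e)F(e)^2$.

{\em Dirichlet's criterion.} The walk is recurrent if and only if
$\C(R)=0$, where
$$\C(R)=\inf\Big\{\sum_e \frac{|\nabla f(e)|^2}{R(e)} \;:\;
f \mbox{ a test function}\Big\}.$$
\end{quote}

$(i)$ Take a flow with $\sum_e F(e)^2<\infty$. Its energy in the random
network has mean $\int x\,d\mu\cdot\sum_e F(e)^2<\infty$, and so is almost
surely finite.

\medskip
$(ii)$ Suppose $(b)$ holds for $p$. Given $\mu$, pick $Q<\infty$ with
$\mu(0,Q]\geq p$. The edges with $R(e)\leq Q$ form a percolation of
parameter at least $p$, so with positive probability they support a flow
with $\sum_e F(e)^2<\infty$. The energy of this flow is at most
$Q\sum_e F(e)^2$. Altering finitely many resistances does not change which
flows have finite energy, so Kolmogorov's zero-one law gives~$(a)$.

\medskip
Now suppose $(b)$ fails. Give the edges i.i.d.\ labels $L(e)$ with
$\P(L(e)=k)=2^{-k}$ for $k\geq1$. For each $k$, the edges with $L(e)\neq k$
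form a percolation of parameter $1-2^{-k}$, in which the cluster of $v$ is
almost surely recurrent. Apply Dirichlet's criterion to this cluster with
unit resistances, and extend by zero to the rest of $G$. Since every edge
leaving the cluster has label $k$, we get almost surely a test function
$f_k$ with
$$\sum_{e\,:\,L(e)\neq k}|\nabla f_k(e)|^2<\frac1k\,.$$
(For measurability, take the first such function in a fixed enumeration.)
The sum over the remaining edges,
$X_k=\sum_{e\,:\,L(e)=k}|\nabla f_k(e)|^2$, has only finitely many nonzero
terms. It is thus a finite random variable, and there is a constant
$\gamma_k\geq1$ with $\P(X_k/\gamma_k>1/k)<1/k$.

Set $R(e)=\gamma_{L(e)}$. These resistances are i.i.d.\ with values in
$[1,\infty)$, and for every $k$,
\begin{equation} \label{key}
\C(R)\;\leq\;\sum_e\frac{|\nabla f_k(e)|^2}{R(e)}
\;\leq\;\frac1k+\frac{X_k}{\gamma_k}\,.
\end{equation}
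Hence $\P(\C(R)>2/k)<1/k$. Letting $k\to\infty$ gives $\C(R)=0$ almost
surely. The walk is therefore almost surely recurrent, and $(a)$ fails.
\hfill$\Box$

\bigskip
\noindent{\bf Remarks:}

\medskip
\noindent 1. The original argument tracks the probability of returning to
$v$ by a given time. This is not monotone in the resistances, and the time
horizon at each stage is chosen after the earlier atoms are known.
Dirichlet energy is monotone term by term, so in~(\ref{key}) every
$\gamma_j$ with $j\neq k$ can be replaced by~1. This is what removes the
recursion.

\medskip
\noindent 2. Dirichlet's criterion is itself elementary, and we recall the
usual derivation. On a finite network take $f\equiv1$. On an infinite one,
let $B$ be a finite set containing $v$, and minimize
$\sum_e|\nabla f(e)|^2/R(e)$ over real $f$ that vanish off $B$ and have
$f(v)=1$. The minimizer $h$ is harmonic on $B\setminus\{v\}$, so $h(x)$ is
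the probability that the walk from $x$ hits $v$ before the complement of
$B$. Summation by parts shows that the minimum equals
$$\sum_{z\sim v}\frac{1-h(z)}{R(vz)}
=\pi(v)\,\P_v(\mbox{leave $B$ before returning to $v$}).$$
By continuity, rational-valued $f$ give the same infimum. Letting $B$
exhaust the graph yields $\C(R)=\pi(v)\,\P_v(\mbox{no return to }v)$.

\medskip
\noindent 3. When $(b)$ fails, the same constants $\gamma_k$ give almost
sure recurrence for every law $\mu$ on $[1,\infty)$ such that
$\mu[\gamma_k,\infty)\geq2^{-k}$ for infinitely many $k$. Indeed, fix one
such $k$, and couple resistances of law $\mu$ to the labels, independently
over edges, so that $R(e)\geq\gamma_k$ whenever $L(e)=k$.
Then~(\ref{key}) holds for this $k$. The resulting bound
$\P(\C(R)>2/k)<1/k$ does not involve the coupling, so we may let
$k\to\infty$ along these values.

\renewcommand{\baselinestretch}{1.0}\normalsize
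\end{document}
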